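\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[Higher order reverse Sobolev inequalities]{On the higher order reverse Sobolev inequalities on the circle and the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_{2s}$ be the conformally covariant operator of order $2s$ on $S^n$, where $s-\frac n2>2$ is not an integer. The associated conformally invariant Sobolev functional is known to have no positive minimizer, and to be unbounded below when $n\geq2$. We prove that for $n=1$ it is bounded below, and that the infimum is attained by a nonnegative function with at least two zeros. This answers a question of Frank, K\"onig and Tang. In every dimension we find the exact range of exponents for which a reverse Sobolev inequality holds, with a weak type endpoint when $n\geq2$. For $P_6$ on $S^1$ we show that the minimizer is unique up to symmetries.
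\end{abstract}
\maketitle

\section{Introduction}

The operators $P_{2m}$ constructed in \cite{GJMS} are conformally covariant and have leading term $(-\Delta)^m$. The first two are the conformal Laplacian and the Paneitz operator. On the round sphere $S^n$ they belong to a family $P_{2s}$, $s>0$ (see \cite{B,Br}). If we put
\[
\gamma=s-\frac n2,
\]
then $P_{2s}$ multiplies spherical harmonics of degree $\ell$ by
\begin{equation}\label{eqalpha}
\alpha_\ell=\frac{\Gamma(\ell+n+\gamma)}{\Gamma(\ell-\gamma)}.
\end{equation}
Let $\mu$ be the standard measure on $S^n$. We write $E(u,v)$ for the bounded extension of $\int_{S^n}P_{2s}u\cdot v\,d\mu$ to $H^s(S^n)$, and $E(u)=E(u,u)$.

When $2s<n$, the sharp Sobolev inequality of \cite{Lie,B} says that the round metric minimizes the normalized total $Q$-curvature in its conformal class. When $2s>n$, the Sobolev exponent is negative, and the corresponding problem is to find
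\begin{equation}\label{eqmain}
B_{2s}(S^n)=\inf\left\{|u^{-1}|_{L^{n/\gamma}}^2E(u):u\in H^s(S^n),\ u>0\right\}.
\end{equation}
Here $|f|_{L^q}=(\int|f|^qd\mu)^{1/q}$ for every $q>0$. Up to the factor $-1/\gamma$, the functional in \eqref{eqmain} is the normalized total $Q$-curvature of the metric $u^{-2/\gamma}g_{S^n}$. A finite lower bound for it is called a reverse Sobolev inequality.

Constants were shown to be minimizers for $P_2$ on $S^1$ in \cite{EHL,ACW}, and for $P_4$ on $S^3$ in \cite{YZ,HY}. Hang \cite{H} treated all integers $s>\frac n2$. He proved that constants are minimizers if $\gamma$ is $\frac12$, $\frac32$ or an integer, and that there is no local minimizer if $\gamma=\frac52,\frac72,\dots$. Frank, K\"onig and Tang \cite{FKT} extended the sharp inequality to all $\gamma\in(0,2)$ and all integers $\gamma\geq1$. Other proofs and stability estimates for $\gamma<2$ were later given in \cite{GYZ,K}.

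For noninteger $\gamma>2$, theorem 2 of \cite{FKT} states that the infimum \eqref{eqmain} is not attained, and that it equals $-\infty$ if $n\geq2$. Whether $B_{2s}(S^1)$ is finite is left open there, and to our knowledge it has remained open, even for $s=3$. The authors of \cite{FKT} also raise the possibility of a minimizer on $S^1$ which touches zero, and regard it as unlikely. We will show that $B_{2s}(S^1)$ is always finite and that such a minimizer always exists. We will also determine which reverse Sobolev inequalities survive when $n\geq2$.

Some notation is needed for the statement. For $q>0$ let
\[
I_q(u)=|u^{-1}|_{L^q}^2E(u),\qquad B_{2s,q}(S^n)=\inf\{I_q(u):u\in H^s(S^n),\ u>0\},
\]
so that $B_{2s}=B_{2s,n/\gamma}$. Let
\[
\cN=\{u\in H^s(S^n):u\geq0,\ E(u)<0\}.
\]
On $\cN$ the functional $I_q$ takes values in $[-\infty,0)$, and $I_q(u+\varepsilon)\to I_q(u)$ as $\varepsilon\to0^+$ by monotone convergence. For noninteger $\gamma>2$ the set $\cN$ is nonempty (Lemma \ref{lemtest}), and therefore
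\begin{equation}\label{eqrelax}
B_{2s,q}(S^n)=\inf_{\cN}I_q<0.
\end{equation}
From now on, a \emph{minimizer} is an element of $\cN$ at which this infimum is finite and attained.

\begin{theorem}\label{thmmain}
Assume $\gamma=s-\frac n2>2$ is not an integer, and let $k$ be the positive integer with $2k<\gamma<2k+2$.
\begin{itemize}
\item[(i)] If $n=1$, then $B_{2s}(S^1)>-\infty$ and a minimizer exists. Every minimizer has finitely many zeros, at least two, and each zero has even order at most $2k$.
\item[(ii)] If $n\geq2$, then there is $C=C(n,s)$ such that for all $u\in\cN$ and $t>0$,
\begin{equation}\label{eqweak}
\mu(\{u\leq t\})\leq C\left(\frac{t}{\sqrt{-E(u)}}\right)^{\frac1{2k}}.
\end{equation}
In other words, $|u^{-1}|_{L^{1/(2k),\infty}}^2E(u)$ is bounded below on positive functions. The exponent $\frac1{2k}$ cannot be increased.
\item[(iii)] For any $n\geq1$ and $q>0$, $B_{2s,q}(S^n)$ is finite if and only if
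\begin{equation}\label{eqrange}
q\leq\frac n\gamma\qquad\text{and}\qquad q<\frac1{2k}.
\end{equation}
In that case a minimizer exists, and every minimizer has at least two zeros.
\end{itemize}
\end{theorem}

Condition \eqref{eqrange} reduces to $q\leq\frac1\gamma$ if $n=1$, and to $q<\frac1{2k}$ if $n\geq2$. So the circle is the only sphere on which the conformal exponent is admissible. Together with \cite{H,FKT}, this settles the finiteness of \eqref{eqmain} for all $n$ and $s>\frac n2$: \emph{$B_{2s}(S^n)=-\infty$ if and only if $n\geq2$ and $\gamma$ is a noninteger greater than $2$.}

The first new inequality for a differential operator concerns $P_6$ on $S^1$. It reads
\begin{equation}\label{eqP6}
\left(\int_{S^1}u^{-2/5}d\theta\right)^5\int_{S^1}\left(u_{\theta\theta\theta}^2-\frac{35}4u_{\theta\theta}^2+\frac{259}{16}u_\theta^2-\frac{225}{64}u^2\right)d\theta\geq B_6(S^1)
\end{equation}
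for $u>0$. In this case we can identify the minimizers. For $t\in\R$ and $\psi\in H^3(\R)$ let
\[
h(t)=2\cosh\frac t2,\quad L=\Big(\frac14-\partial_t^2\Big)\Big(\frac94-\partial_t^2\Big)\Big(\frac{25}4-\partial_t^2\Big),\quad\|\psi\|^2=\int_\R L\psi\cdot\psi\,dt .
\]

\begin{theorem}\label{thmP6}
Let $n=1$, $s=3$ and $q=\frac25$. The functional
\[
F(\psi)=\left(48-2\|\psi\|^2\right)\left(2\int_\R(h-\psi)^{-2/5}dt\right)^5,\qquad\|\psi\|^2<24,
\]
has a unique maximizer $\psi_*$, which is even and satisfies $0<\psi_*<\frac25$. Up to positive multiples and M\"obius transformations, the only minimizer of $I_{2/5}$ is
\[
u(\theta)=|\sin\theta|^{5/2}\,(h-\psi_*)\Big(\log\Big|\tan\frac\theta2\Big|\Big).
\]
It has exactly two zeros. Moreover $B_6(S^1)=-F(\psi_*)$, and
\[
-1.25\cdot10^8<B_6(S^1)<-1.21\cdot10^8 .
\]
\end{theorem}

For comparison, the left side of \eqref{eqP6} is about $-2.16\cdot10^5$ at $u=1$.

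The main step in the proof is to move a function $u\in\cN$, by a M\"obius transformation, to a position where $\int u\,d\mu$ is nearly as small as possible. The critical points of this integral on a M\"obius orbit are the functions with $\int u(\zeta)\zeta\,d\mu=0$. This is the barycenter condition of section 4 of \cite{H}, which goes back to an idea of Hersch and is used again in \cite{GYZ,K}. Near minimality carries more information than criticality. It passes to weak limits, and it forbids zeros of order greater than $2k$. The lower bounds then follow from sublevel set estimates.

The article is organized as follows. Section \ref{sec2} collects facts on the Green's function, constructs test functions and recalls a sublevel set estimate. Theorem \ref{thmmain} is proved in Section \ref{sec3}, and Theorem \ref{thmP6} in Section \ref{sec4}. The last section contains some remarks on the constants.

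\section{Some preparations}\label{sec2}

Throughout, $\gamma$ and $k$ are as in Theorem \ref{thmmain}. Unless stated otherwise, $C$ denotes a positive constant depending only on $n$, $s$ and the exponents under consideration.

A stereographic coordinate centered at $\xi\in S^n$ is a stereographic projection $\pi$ from $S^n\setminus\{-\xi\}$ to $\R^n$ with $\pi(\xi)=0$. In such a coordinate we represent a function $u$ on $S^n$ by
\[
\hat u(x)=\left(\frac{1+|x|^2}2\right)^\gamma u(\pi^{-1}(x)).
\]
For a M\"obius transformation $\phi$ with Jacobian $J_\phi$, let
\[
|\phi'|=J_\phi^{1/n},\qquad u_\phi=|\phi'|^{-\gamma}\,u\circ\phi .
\]
Then $(u_\phi)_\sigma=u_{\phi\circ\sigma}$. Dilations act by $\hat u\mapsto r^{-\gamma}\hat u(rx)$, and the inversion acts by $\hat u\mapsto|x|^{2\gamma}\hat u(x/|x|^2)$.

Put $\lambda(\phi)=\max|\phi'|\geq1$. If $\lambda=\lambda(\phi)$ is attained at $\xi$, and $d$ is the geodesic distance from $\xi$, then
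\begin{equation}\label{eqfactor}
|\phi'|=\frac{\lambda}{\cos^2\frac d2+\lambda^2\sin^2\frac d2}.
\end{equation}
A family of M\"obius transformations on which $\lambda(\phi)$ is bounded is relatively compact. If $v=u_{\phi^{-1}}$, then $v\circ\phi=|\phi'|^\gamma u$. Hence for $u\geq0$,
\begin{equation}\label{eqchange}
\int_{S^n}(u_{\phi^{-1}})^{-q}d\mu=\int_{S^n}u^{-q}|\phi'|^{n-q\gamma}d\mu .
\end{equation}

We quote two facts from lemma 3 of \cite{FKT} and its proof. First, $E(u_\phi)=E(u)$ for all $u\in H^s(S^n)$. Second, $P_{2s}$ is invertible, with Green's function
\begin{equation}\label{eqgreen}
c_0|\xi-\zeta|^{2\gamma},\qquad c_0=\frac{\Gamma(-\gamma)}{4^s\pi^{n/2}\Gamma(s)}\neq0 .
\end{equation}

By \eqref{eqalpha}, $|\alpha_\ell|$ is comparable to $(1+\ell)^{2s}$, and only finitely many $\alpha_\ell$ are negative. It follows that $E$ is weakly lower semicontinuous on $H^s(S^n)$, and that
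\begin{equation}\label{eqcoercive}
C^{-1}|u|_{H^s}^2\leq E(u)+C|u|_{L^1}^2 .
\end{equation}
Finally, with $j=\lfloor\gamma\rfloor\in\{2k,2k+1\}$, the space $H^s(S^n)$ embeds continuously in $C^{j,\gamma-j}(S^n)$, and hence compactly in $C^{2k}(S^n)$.

\subsection{Derivatives of the Green's function}

Fix a stereographic coordinate. Fix also $\eta\in C_c^\infty(\R^n)$ with $0\leq\eta\leq1$, $\eta=1$ for $|x|\leq1$ and $\eta=0$ for $|x|\geq2$.

\begin{lemma}\label{lemgreen}
Let $H$ be a homogeneous polynomial on $\R^n$ of even degree $m\leq2k$. Define $g$, and $g_\rho$ for $0<\rho\leq1$, by
\[
\hat g=H(\partial)|x|^{2\gamma},\qquad\hat g_\rho(x)=(1-\eta(x/\rho))\,\hat g(x).
\]
Then $g\in H^s(S^n)$, $E(g)=0$, and
\begin{equation}\label{eqpair}
E(g,v)=c_0^{-1}\,(H(\partial)\hat v)(0)\qquad\text{for all }v\in H^s(S^n).
\end{equation}
Moreover $g_\rho\in C^\infty(S^n)$, and $g_\rho\to g$ in $H^s(S^n)$ as $\rho\to0$.
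\end{lemma}

\begin{proof}
We have $\hat g=|x|^{2\gamma-2m}p(x)$, where $p$ is a homogeneous polynomial of degree $m$. The inversion maps $\hat g$ to $p$. So $g$ is continuous on $S^n$ and smooth except at $x=0$, and $g_\rho$ is smooth.

For $v\in C^\infty(S^n)$, \eqref{eqgreen} gives
\[
\hat v(z)=c_0\int_{\R^n}|x-z|^{2\gamma}\left(\frac2{1+|x|^2}\right)^{n+\gamma}(P_{2s}v)(\pi^{-1}(x))\,dx .
\]
Since $m<2\gamma$, we may apply $H(\partial_z)$ under the integral sign. At $z=0$ this yields
\[
(H(\partial)\hat v)(0)=c_0\int_{S^n}g\,P_{2s}v\,d\mu .
\]
The left side is bounded by a multiple of $|v|_{H^s}$. Therefore $P_{2s}g\in H^{-s}$, so $g\in H^s$, and \eqref{eqpair} follows by density. As $\hat g$ is homogeneous of degree $2\gamma-m>m$, taking $v=g$ gives $E(g)=0$.

Lastly, $\hat g-\hat g_\rho=\rho^{2\gamma-m}(\eta\hat g)(\cdot/\rho)$ is supported in $\{|x|\leq2\}$. By scaling, its $H^s(\R^n)$ norm is at most $\rho^{\gamma-m}|\eta\hat g|_{H^s(\R^n)}$, which tends to $0$.
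\end{proof}

\subsection{Nonnegative functions with negative energy}

The idea of testing with a function of negative energy that vanishes on a hypersurface is due to \cite{FKT}, where such functions are found by computing with spherical harmonics. We need to know the order of vanishing, so we include a short construction based on Lemma \ref{lemgreen}.

\begin{lemma}\label{lemtest}
The set $\cN$ is nonempty. If $n\geq2$, it contains a smooth function $u$ with $\hat u=x_2^{2k}$ near $x=0$.
\end{lemma}

\begin{proof}
Let $n=1$. If $\gamma<2k+1$, then $\alpha_0<0$ and $1\in\cN$. If $\gamma>2k+1$, then $\alpha_0>0$ and
\[
\frac{\alpha_{2k+1}}{\alpha_0}=-\prod_{i=0}^{2k}\frac{\gamma+1+i}{\gamma-i}<-2,
\]
because every factor exceeds $1$ and the last one exceeds $2$. Hence
\[
E\big(1+\cos(2k+1)\theta\big)=\pi(2\alpha_0+\alpha_{2k+1})<0 .
\]

Let $n\geq2$. We have
\[
\partial_1^{2k}|x|^{2\gamma}=\sum_{i=0}^k\frac{(2k)!}{i!\,(2k-2i)!}\,\gamma(\gamma-1)\cdots(\gamma-2k+i+1)\,(2x_1)^{2k-2i}|x|^{2(\gamma-2k+i)} .
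\]
All the coefficients are positive, so this function is strictly positive on $\{|x|=1\}$. Consequently, for small $\varepsilon>0$, the polynomial $H=x_1^{2k}-\varepsilon c_0x_2^{2k}$ produces a function $g\geq0$ in Lemma \ref{lemgreen}. Define $f\geq0$ by $\hat f=\eta\,x_2^{2k}$. Then
\[
E(f+Tg)=E(f)-2T\varepsilon\,(2k)!,
\]
which is negative for large $T$. Fix such a $T$, and take $u=f+Tg_\rho$ with $\rho$ small.
\end{proof}

\subsection{Sublevel sets in one variable}

The following estimate is classical (see for example \cite{CCW}).

\begin{lemma}\label{lemsub}
Let $m\geq1$ and let $f$ be a $C^m$ function on a bounded interval, with $|f^{(m)}|\geq a>0$. Then $\{|f|\leq t\}$ has measure at most $C(m)(t/a)^{1/m}$.
\end{lemma}

\begin{proof}
Suppose the set has measure $l>0$. Choosing points one at a time, we find $m+1$ points in it whose mutual distances are at least $\delta=l/(2m+2)$. The divided difference of $f$ at these points has absolute value at most $(m+1)t\delta^{-m}$. By the mean value theorem for divided differences, its absolute value is also at least $a/m!$.
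\end{proof}

\section{The proof of Theorem \ref{thmmain}}\label{sec3}

\subsection{A compact set of representatives}

Let $\cK$ be the set of all $u\in H^s(S^n)$ such that
\[
u\geq0,\qquad E(u)\leq0,\qquad\int_{S^n}u\,d\mu=1,\qquad\int_{S^n}u_\phi\,d\mu\geq\frac12\ \text{ for every M\"obius }\phi .
\]
By \eqref{eqcoercive}, $\cK$ is bounded in $H^s(S^n)$. Each of the four conditions is preserved under weak convergence. Hence $\cK$ is weakly compact in $H^s(S^n)$ and compact in $C^{2k}(S^n)$, and $E\geq-C$ on $\cK$.

\begin{lemma}\label{lemnormal}
Every $v\in\cN$ can be written as $v=a\,u_{\phi^{-1}}$, where $u\in\cK$, $\phi$ is a M\"obius transformation and $a\geq C^{-1}\sqrt{-E(v)}$.
\end{lemma}

\begin{proof}
For every $\phi$, \eqref{eqcoercive} gives $-E(v)=-E(v_\phi)\leq C|v_\phi|_{L^1}^2$. Thus
\[
a_0=\inf_\phi\int_{S^n}v_\phi\,d\mu\geq C^{-1}\sqrt{-E(v)}>0 .
\]
Choose $\phi$ with $a=\int v_\phi\,d\mu\leq2a_0$, and let $u=v_\phi/a$.
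\end{proof}

\begin{lemma}\label{lemjet}
If $u\in\cK$ and $\xi\in S^n$, then some derivative of $u$ of order at most $2k$ (possibly of order zero) does not vanish at $\xi$.
\end{lemma}

\begin{proof}
Use a stereographic coordinate centered at $\xi$, and let $j=\lfloor\gamma\rfloor$. For $v\in H^s(S^n)$, let $R_v$ be the difference between $\hat v$ and its Taylor polynomial of degree $j$ at $0$. The H\"older embedding gives $|R_v(x)|\leq C|v|_{H^s}|x|^\gamma$ for $|x|\leq1$. If $v$ is smooth, then $R_v(x)=O(|x|^{j+1})$. By density, $R_v(x)=o(|x|^\gamma)$ as $x\to0$ for every $v\in H^s(S^n)$.

Suppose all derivatives of $u$ of order at most $2k$ vanish at $\xi$. Then the Taylor polynomial of $\hat u$ of degree $j$ is zero. This is clear if $j=2k$. If $j=2k+1$, the polynomial is homogeneous of odd degree, and it is nonnegative because $u\geq0$. Hence $\hat u(x)=o(|x|^\gamma)$ as $x\to0$. Since $u$ is bounded, we also have $\hat u(x)\leq M(|x|^\gamma+|x|^{2\gamma})$ on $\R^n$ for some $M$.

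Let $\phi_r$ be the dilation $x\mapsto rx$, with $0<r\leq1$. Then
\[
\int_{S^n}u_{\phi_r}d\mu=\int_{\R^n}r^{-\gamma}\hat u(rx)\left(\frac2{1+|x|^2}\right)^{n+\gamma}dx .
\]
The function $r^{-\gamma}\hat u(rx)$ is at most $M(|x|^\gamma+|x|^{2\gamma})$, and it tends to $0$ pointwise as $r\to0$. By dominated convergence the integral tends to $0$. This contradicts $\int u_{\phi_r}d\mu\geq\frac12$.
\end{proof}

\begin{proposition}\label{propsub}
For all $u\in\cK$, all $t>0$ and all geodesic balls $B_r\subset S^n$ of radius $r>0$,
\begin{equation}\label{eqsub}
\mu(B_r\cap\{u\leq t\})\leq Cr^{n-1}t^{\frac1{2k}} .
\end{equation}
In particular, every $u\in\cK$ is positive almost everywhere, and
\begin{equation}\label{eqLp}
\sup_{u\in\cK}\int_{S^n}u^{-p}d\mu<\infty\qquad\text{for }0<p<\frac1{2k}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\mu(B_r)\leq Cr^{n-1}$, we may assume $t\leq1$. Fix $(u_0,\xi_0)\in\cK\times S^n$, and regard functions on $S^n$ as functions of a stereographic coordinate centered at $\xi_0$. By Lemma \ref{lemjet} there are $m\leq2k$ and a unit vector $e$ with $\partial_e^mu_0(0)\neq0$. So there are $a>0$, a coordinate ball $U$ about $\xi_0$, and a $C^{2k}$ neighborhood $\mathcal U$ of $u_0$ in $\cK$, such that
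\[
|\partial_e^mu|\geq a\quad\text{on }U\qquad\text{for all }u\in\mathcal U .
\]

Suppose $m\geq1$. By Lemma \ref{lemsub}, the set $U\cap\{u\leq t\}$ meets each line parallel to $e$ in a set of length $O(t^{1/m})$, hence $O(t^{1/(2k)})$. The projection of $U\cap B_r$ along $e$ has $(n-1)$-dimensional measure $O(r^{n-1})$. Fubini's theorem gives
\[
\mu(U\cap B_r\cap\{u\leq t\})\leq C(u_0,\xi_0)\,r^{n-1}t^{\frac1{2k}}\qquad\text{for all }u\in\mathcal U .
\]
If $m=0$, the set on the left is empty for $t<a$, so the same bound holds.

Finitely many products $\mathcal U\times U$ cover the compact space $\cK\times S^n$. For a given $u\in\cK$, the sets $U$ belonging to those $\mathcal U$ which contain $u$ cover $S^n$. Adding the estimates proves \eqref{eqsub}. Taking $B_r=S^n$ and integrating the distribution function gives \eqref{eqLp}.
\end{proof}

We next undo the normalization. The following proposition is proved in the next two subsections.

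\begin{proposition}\label{proporbit}
Assume $q$ satisfies \eqref{eqrange}. Then
\[
\int_{S^n}(u_{\phi^{-1}})^{-q}d\mu\leq C
\]
for all $u\in\cK$ and all M\"obius transformations $\phi$. If in addition $q<n/\gamma$, this integral tends to $0$ as $\lambda(\phi)\to\infty$, uniformly in $u\in\cK$.
\end{proposition}

Since $I_q$ is homogeneous of degree zero and $E\geq-C$ on $\cK$, Proposition \ref{proporbit}, Lemma \ref{lemnormal} and \eqref{eqrelax} show that $B_{2s,q}(S^n)$ is finite under \eqref{eqrange}.

\subsection{The case $n=1$}

\begin{proof}[Proof of Proposition \ref{proporbit} for $n=1$]
If $q=1/\gamma$, then by \eqref{eqchange} the integral equals $\int u^{-1/\gamma}d\mu$. This is bounded on $\cK$ by \eqref{eqLp}, because $\frac1\gamma<\frac1{2k}$.

If $q<1/\gamma$, choose $p>1$ with $\frac1\gamma<pq<\frac1{2k}$. Then $\tau=(1-q\gamma)\frac p{p-1}$ lies in $(0,1)$. By \eqref{eqchange}, H\"older's inequality and \eqref{eqLp},
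\[
\int_{S^1}(u_{\phi^{-1}})^{-q}d\mu\leq C\left(\int_{S^1}|\phi'|^\tau d\mu\right)^{1-\frac1p}.
\]
By \eqref{eqfactor}, the last integral depends only on $\lambda(\phi)$. Since $\int|\phi'|\,d\mu=2\pi$, the functions $|\phi'|^\tau$ are uniformly integrable. For fixed $\xi$ they tend to $0$ away from $\xi$ as $\lambda(\phi)\to\infty$. So the integral is bounded and tends to $0$.
\end{proof}

\subsection{The case $n\geq2$}

\begin{proof}[Proof of Proposition \ref{proporbit} for $n\geq2$, and of \eqref{eqweak}]
Let $u\in\cK$ and $v=u_{\phi^{-1}}$, and let $\lambda$, $\xi$, $d$ be as in \eqref{eqfactor}. Put $\beta=\frac\gamma{2k}$, so that $1<\beta<2$. Let $r_i=2^i/\lambda$. The sphere is covered by
\[
A_0=\{d<r_0\}\qquad\text{and}\qquad A_i=\{r_{i-1}\leq d<r_i\},\quad i\geq1,\ r_i\leq2\pi .
\]
There are at most $C(1+\log\lambda)$ of these sets, and $|\phi'|$ is comparable to $(\lambda r_i^2)^{-1}$ on $A_i$. Using $v\circ\phi=|\phi'|^\gamma u$ and \eqref{eqsub}, we get
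\begin{align*}
\mu(\{v\leq t\})&=\int_{\{|\phi'|^\gamma u\leq t\}}|\phi'|^nd\mu
\leq C\sum_i(\lambda r_i^2)^{-n}\,r_i^{n-1}\left(t(\lambda r_i^2)^\gamma\right)^{\frac1{2k}}\\
&=Ct^{\frac1{2k}}\lambda^{\beta-n}\sum_ir_i^{2\beta-n-1}
\leq Ct^{\frac1{2k}}(1+\log\lambda)\left(\lambda^{\beta-n}+\lambda^{1-\beta}\right).
\end{align*}
In the last step we used $\lambda^{-1}\leq r_i\leq2\pi$. Since $1<\beta<n$, there is $\varepsilon=\varepsilon(n,s)>0$ with
\begin{equation}\label{eqdecay}
\mu(\{v\leq t\})\leq C\lambda^{-\varepsilon}t^{\frac1{2k}} .
\end{equation}
Together with Lemma \ref{lemnormal}, this proves \eqref{eqweak}. For $q<\frac1{2k}$ it also gives
\[
\int_{S^n}v^{-q}d\mu\leq\int_0^\infty\min\left\{\mu(S^n),\,C\lambda^{-\varepsilon}\tau^{-\frac1{2kq}}\right\}d\tau .
\]
The right side is bounded for $\lambda\geq1$, and it tends to $0$ as $\lambda\to\infty$.
\end{proof}

\subsection{The remaining exponents}

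Assume $q>n/\gamma$ and fix $u\in\cN$. Let $\lambda(\phi)\to\infty$ with $\xi$ fixed. Then $|\phi'|^{n-q\gamma}\to\infty$ away from $\xi$. By \eqref{eqchange} and Fatou's lemma, $I_q(u_{\phi^{-1}})\to-\infty$.

Assume $q\geq\frac1{2k}$. If $n=1$, then $q>1/\gamma$, and this case has just been treated. If $n\geq2$, the function $u$ of Lemma \ref{lemtest} has $\int u^{-q}d\mu=\infty$, so $I_q(u)=-\infty$.

By \eqref{eqrelax}, $B_{2s,q}(S^n)=-\infty$ whenever \eqref{eqrange} fails. For the function of Lemma \ref{lemtest}, $\mu(\{u\leq t\})$ is bounded below by a positive multiple of $t^{1/(2k)}$ for small $t$. So the exponent in \eqref{eqweak} is optimal, and part (ii) is proved.

\subsection{Minimizers and their zeros}

\begin{proof}[Completion of the proof of parts (i) and (iii)]
Assume \eqref{eqrange}. By Lemma \ref{lemnormal} there is a minimizing sequence of the form $v_i=(u_i)_{\phi_i^{-1}}$ with $u_i\in\cK$. We may assume that $\lambda(\phi_i)$ is bounded. Indeed, if $q=n/\gamma$, then $I_q$ is M\"obius invariant and we can take $\phi_i$ to be the identity. If $q<n/\gamma$ and $\lambda(\phi_i)\to\infty$ along a subsequence, then Proposition \ref{proporbit} gives $I_q(v_i)\to0$ along it, contrary to \eqref{eqrelax}.

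After passing to a subsequence, $\phi_i\to\phi$ smoothly, and $u_i\to u\in\cK$ uniformly and weakly in $H^s$. By Proposition \ref{propsub}, $u>0$ almost everywhere, and $u_i^{-q}$ is bounded in $L^p$ for some $p>1$. Put $v=u_{\phi^{-1}}$. By \eqref{eqchange} and Vitali's theorem,
\[
\int_{S^n}v_i^{-q}d\mu\to\int_{S^n}v^{-q}d\mu\in(0,\infty).
\]
Also $E(v)=E(u)\leq\liminf E(u_i)$. Hence $I_q(v)\leq B_{2s,q}(S^n)<0$. Thus $v\in\cN$, and $v$ is a minimizer.

Now let $u$ be any minimizer, and suppose first that $u$ has no zero. For $j=\lfloor\gamma\rfloor$ we have $\alpha_j<0$, and the space of spherical harmonics of degree $j$ has dimension at least two. Choose $Y\neq0$ in this space with $\int u^{-q-1}Y\,d\mu=0$. Replacing $Y$ by $-Y$ if necessary, we may assume $E(u,Y)\leq0$. For small $\tau>0$ we then have $u+\tau Y>0$ and $E(u+\tau Y)<E(u)<0$. By convexity,
\[
\int_{S^n}(u+\tau Y)^{-q}d\mu\geq\int_{S^n}u^{-q}d\mu .
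\]
So $I_q(u+\tau Y)<I_q(u)$, a contradiction.

Suppose next that $u$ has exactly one zero. Center the coordinate there, and let $g$, $g_\rho$ be given by Lemma \ref{lemgreen} with $H=1$. As $u$ is bounded away from zero on the support of $g_\rho$, we have $u+\tau g_\rho\in\cN$ for small $|\tau|$. Differentiating $I_q(u+\tau g_\rho)$ at $\tau=0$ gives
\[
\frac{E(u,g_\rho)}{E(u)}=\frac{\int_{S^n}u^{-q-1}g_\rho\,d\mu}{\int_{S^n}u^{-q}d\mu}.
\]
As $\rho\to0$, the left side tends to $c_0^{-1}\hat u(0)/E(u)=0$. The right side stays above a positive number, because $g_\rho\geq0$ everywhere and $g_\rho=g>0$ for $|x|\geq2$. This contradiction shows that $u$ has at least two zeros, and proves (iii).

Finally let $n=1$. The exponent $q=1/\gamma$ satisfies \eqref{eqrange}, so (iii) applies to it. By Lemmas \ref{lemnormal} and \ref{lemjet}, each zero of $u$ has order at most $2k$. By Taylor's formula the zeros are isolated, hence finite in number, and their orders are even because $u\geq0$. This proves (i).
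\end{proof}

\section{The sixth order operator on $S^1$}\label{sec4}

In this section $n=1$, $s=3$, $\gamma=\frac52$, $k=1$ and $c_0=-\frac1{240}$. We use the coordinate $x=\tan\frac\theta2$, and call $x=0$ and $x=\infty$ the poles.

\subsection{Reduction to the real line}

The Green's function $G$ of $L$ on $\R$ is the convolution of the three kernels $e^{-a|t|}/(2a)$, $a=\frac12,\frac32,\frac52$. Hence $G>0$ and $\int_\R G=\frac{64}{225}$. By partial fractions,
\[
G(t)=\frac1{12}e^{-|t|/2}-\frac1{24}e^{-3|t|/2}+\frac1{120}e^{-5|t|/2},
\]
so $G(0)=\frac1{20}$. The Fourier transform and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqemb}
|\psi|_{L^\infty(\R)}^2\leq\frac1{20}\|\psi\|^2,\qquad|\psi|_{L^2(\R)}^2\leq\frac{64}{225}\|\psi\|^2 .
\end{equation}
For a pair $\Psi=(\psi_+,\psi_-)\in H^3(\R)^2$ we write $\|\Psi\|^2=\|\psi_+\|^2+\|\psi_-\|^2$. If $\|\Psi\|^2<48$, then $|\psi_\pm|<\sqrt{12/5}<1.55$, while $h\geq2$. So on this ball we can define the smooth functionals
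\[
V(\Psi)=\sum_\pm\int_\R(h-\psi_\pm)^{-2/5}dt,\qquad\Lambda(\Psi)=\log\left(48-\|\Psi\|^2\right)+5\log V(\Psi).
\]
The same bound shows that the functional $F$ of Theorem \ref{thmP6} is well defined, and $F(\psi)=e^{\Lambda(\psi,\psi)}$.

\begin{lemma}\label{lemreduce}
For $\|\Psi\|^2<48$, the formula
\begin{equation}\label{equPsi}
\hat u_\Psi(\pm e^t)=e^{5t/2}\left(h(t)-\psi_\pm(t)\right)
\end{equation}
defines a function $u_\Psi\in\cN$ which vanishes exactly at the poles, and $I_{2/5}(u_\Psi)=-e^{\Lambda(\Psi)}$. Every minimizer of $I_{2/5}$ is of this form, up to a positive multiple and a M\"obius transformation.
\end{lemma}

\begin{proof}
Let $W$ be the space of $w\in H^3(S^1)$ which vanish at both poles together with their first two derivatives. Smooth functions vanishing near the poles are dense in $W$ (see proposition 2.1 of \cite{H}). For such a function, $E(w)=\int_\R(\hat w''')^2dx$ by lemma 2.2 of \cite{H}. Write $\hat w(\pm e^t)=-e^{5t/2}\psi_\pm(t)$. Then
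\[
\hat w'''(\pm e^t)=\mp e^{-t/2}\Big(\partial_t+\frac12\Big)\Big(\partial_t+\frac32\Big)\Big(\partial_t+\frac52\Big)\psi_\pm ,
\]
and so $E(w)=\|\Psi\|^2$. Moreover $|w|_{L^\infty}\leq\max_\pm|\psi_\pm|_{L^\infty}$, so \eqref{eqcoercive} and \eqref{eqemb} give $|w|_{H^3}\leq C\|\Psi\|$. By density, $w\mapsto\Psi$ is an isomorphism from $W$ onto $H^3(\R)^2$, and $E(w)=\|\Psi\|^2$ for all $w\in W$.

Define $f_1$, $f_2$ by $\hat f_1=|x|^3$ and $\hat f_2=x^2$. They are exchanged by the inversion. Since $\partial^2|x|^5=20|x|^3$, Lemma \ref{lemgreen} shows that $f_1,f_2\in H^3(S^1)$ and $E(f_1,v)=-12\,\hat v''(0)$. Hence $E(f_1)=E(f_2)=0$ and $E(f_1,f_2)=-24$, and both functions are $E$-orthogonal to $W$. The function in \eqref{equPsi} is $f_1+f_2+w$. Therefore
\begin{equation}\label{eqE48}
E(u_\Psi)=-48+\|\Psi\|^2 ,
\end{equation}
and this identity holds for every $\Psi\in H^3(\R)^2$. If $\|\Psi\|^2<48$, then $u_\Psi>0$ away from the poles, and $\int_{S^1}u_\Psi^{-2/5}d\theta=\int_\R\hat u_\Psi^{-2/5}dx=V(\Psi)$. This proves the first assertion.

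A minimizer $u$ has at least two zeros, all of order two, by Theorem \ref{thmmain}. Move two of them to the poles. Then $u=a_1f_1+a_2f_2+w$ with $a_1,a_2>0$ and $w\in W$. The dilation $x\mapsto rx$ multiplies $f_1$ by $r^{1/2}$ and $f_2$ by $r^{-1/2}$. So after a dilation and a scaling we have $a_1=a_2=1$, that is, $u=u_\Psi$ for some $\Psi$. Since $E(u)<0$, \eqref{eqE48} gives $\|\Psi\|^2<48$.
\end{proof}

\subsection{Uniqueness and the value of the constant}

The substitution $x=e^t$ shows that $\int_\R h^{-p}dt=\Gamma(\frac p2)^2/\Gamma(p)$ for $p>0$. In particular,
\begin{gather*}
b:=\int_\R h^{-2/5}dt=\frac{\Gamma(1/5)^2}{\Gamma(2/5)}\in(9.501,\,9.502),\\
\int_\R h^{-12/5}dt=\frac b{14},\qquad\int_\R h^{-14/5}dt<0.47,\qquad\int_\R h^{-8}dt=\frac1{140}.
\end{gather*}

\begin{proof}[Proof of Theorem \ref{thmP6}]
By Theorem \ref{thmmain} and Lemma \ref{lemreduce}, $\Lambda$ has a maximizer and $B_6(S^1)=-e^{\max\Lambda}$. Any maximizer $\Psi$ satisfies the Euler--Lagrange equations
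\[
\psi_\pm=\frac{48-\|\Psi\|^2}{V(\Psi)}\;G*(h-\psi_\pm)^{-7/5}.
\]
Thus $\psi_\pm>0$ and $V(\Psi)\geq2b>19$. Let $\delta=\max_\pm|\psi_\pm|_{L^\infty}$, so that $\delta<1.55$. Using $h\geq2$ and $\|\Psi\|^2\geq20\delta^2$, we obtain
\[
\delta(2-\delta)^{7/5}\leq\frac{64}{225}\cdot\frac{48-20\delta^2}{19}\leq0.72-0.3\,\delta^2 .
\]
The left side is a log-concave function of $\delta\in(0,2)$. It exceeds $0.77$ at $\delta=0.4$, equals $1$ at $\delta=1$, and exceeds $0.5$ at $\delta=1.55$. The right side is at most $0.72$ on $[0.4,1]$, and at most $0.42$ on $[1,1.55]$. Hence $\delta<\frac25$. So all maximizers lie in the convex set
\[
\mathcal C=\left\{\Psi:\|\Psi\|^2<48,\ 0\leq\psi_\pm\leq\tfrac25\right\}.
\]

For $\Psi\in\mathcal C$ we have $h-\psi_\pm\geq\frac45h$ and $V(\Psi)\geq2b$. If $\Phi=(\varphi_+,\varphi_-)$, then \eqref{eqemb} gives
\[
V''(\Psi)[\Phi,\Phi]=\frac{14}{25}\sum_\pm\int_\R(h-\psi_\pm)^{-12/5}\varphi_\pm^2\,dt\leq\frac{14}{25}\left(\frac54\right)^{12/5}\frac b{14}\cdot\frac{\|\Phi\|^2}{20}.
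\]
Discarding the nonpositive terms that contain first derivatives, we get
\begin{equation}\label{eqconcave}
\Lambda''(\Psi)[\Phi,\Phi]\leq\left(-\frac1{24}+\frac1{200}\left(\frac54\right)^{12/5}\right)\|\Phi\|^2\leq-0.033\,\|\Phi\|^2 .
\end{equation}
Thus $\Lambda$ is strictly concave on $\mathcal C$, and its maximizer is unique. Now $\Lambda$ is unchanged when $\psi_+$ and $\psi_-$ are exchanged, and when $t$ is replaced by $-t$. So the maximizer is $(\psi_*,\psi_*)$ with $\psi_*$ even, and $\psi_*$ is the unique maximizer of $F$. Since $\frac{2|x|}{1+x^2}=|\sin\theta|$, \eqref{equPsi} becomes the formula for $u$ in the theorem.

It remains to estimate $\max\Lambda$. We have
\[
e^{\Lambda(0)}=48(2b)^5\in\left(1.189\cdot10^8,\ 1.190\cdot10^8\right).
\]
By \eqref{eqemb} and the Cauchy--Schwarz inequality,
\[
\Lambda'(0)\Psi=\frac1b\sum_\pm\int_\R h^{-7/5}\psi_\pm\,dt\leq A\|\Psi\|,\qquad A^2=\frac{2\cdot0.47}{b^2}\cdot\frac{64}{225}.
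\]
Since $0\in\mathcal C$, \eqref{eqconcave} yields
\[
\max\Lambda-\Lambda(0)\leq\frac{A^2}{2\cdot0.033}<0.045 .
\]
Hence $-B_6(S^1)<1.190\cdot10^8\,e^{0.045}<1.25\cdot10^8$.

For the opposite bound take $\psi=\frac1{3h}$. Applying the identity
\[
\Big(\frac{p^2}4-\partial_t^2\Big)h^{-p}=p(p+1)h^{-p-2}
\]
with $p=1,3,5$ gives $Lh^{-1}=720h^{-7}$. So $2\|\psi\|^2=\frac29\cdot\frac{720}{140}=\frac87$. By convexity,
\[
\int_\R(h-\psi)^{-2/5}dt\geq b+\frac2{15}\int_\R h^{-12/5}dt=\frac{106}{105}\,b .
\]
Therefore
\[
-B_6(S^1)\geq F(\psi)\geq48(2b)^5\cdot\frac{41}{42}\left(\frac{106}{105}\right)^5>1.21\cdot10^8 .\qedhere
\]
\end{proof}

\section{Further remarks}

For $n\geq2$, the weak type inequality also gives the rate at which the constants degenerate at the endpoint. Let $\frac1{4k}\leq q<\frac1{2k}$. If $u\in\cN$ and $E(u)=-1$, then \eqref{eqweak} implies $\int u^{-q}d\mu\leq C(1-2kq)^{-1}$. A fixed multiple of the function in Lemma \ref{lemtest} satisfies the reverse inequality, with another constant. Since $(1-2kq)^{-2/q}$ is comparable to $(1-2kq)^{-4k}$ in this range,
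\[
C^{-1}(1-2kq)^{-4k}\leq-B_{2s,q}(S^n)\leq C(1-2kq)^{-4k},
\]
where $C$ depends only on $n$ and $s$.

The constants in Theorem \ref{thmmain} come from the compactness of $\cK$ and are not explicit. Theorem \ref{thmP6} expresses $B_6(S^1)$ through a strictly concave maximization problem, but we do not have a closed formula for it. For the other orders on $S^1$ covered by Theorem \ref{thmmain}, we have not determined the exact number of zeros of a minimizer, or whether the minimizer is unique up to symmetries.

\end{document}
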